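# A short proof of the Lacoin–Tykesson theorem on connecting $k$ points in random interlacements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lacoin and Tykesson proved that any $k$ points of the random interlacement on $\mathbb Z^d$, $d\ge5$, can be connected by $\lceil d(k-1)/2\rceil-(k-2)$ trajectories, and that this number is optimal. We give a short proof of both statements. The upper bound is one second-moment computation, in which each required intersection is given its own time window. The lower bound follows from the inequalities of Hölder and Young, applied along a minimal tree.

## 1. Introduction

Fix $d\ge5$, $k\ge2$ and $u>0$. Let $\omega$ be Sznitman's interlacement process at level $u$ [Sz]. It is a Poisson process with intensity $u\nu$ on the doubly infinite transient nearest-neighbour trajectories in $\mathbb Z^d$, taken modulo time shift. Let $\mathcal I^u$ be the union of the ranges of its trajectories. A family of trajectories *connects* $x_1,\dots,x_k$ if the union of their ranges has a connected subset containing these points. Put
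$$n(k,d)=\Big\lceil \frac d2(k-1)\Big\rceil-(k-2).$$

**Theorem 1** (Lacoin–Tykesson [LT]). *Almost surely:*

*(i) any $k$ points of $\mathcal I^u$ are connected by $n(k,d)$ trajectories of $\omega$;*

*(ii) some $k$ points of $\mathcal I^u$ are not connected by fewer than $n(k,d)$ trajectories of $\omega$.*

One may require trajectories to be joined at common vertices, or also allow them to be joined at adjacent vertices. We prove (i) under the first convention and (ii) under the second, so the theorem holds under both.

### Previous proofs

The case $k=2$ is due independently to Ráth and Sapozhnikov [RS], who used capacity estimates for recursively grown clusters, and to Procaccia and Tykesson [PT], who used stochastic dimension.

To my knowledge, the only proof for general $k$ is that of [LT]. It reduces (i) to the cases $k=2,3$, according to the parities of $k$ and $d$. It imports the case $k=2$ and the cluster capacity estimates from [RS], and treats $k=3$ by a multiscale Borel–Cantelli argument. For (ii), it bounds the connection probability by sums over tree diagrams. These are estimated by two inductions on $k$ and a two-stage tree reduction.

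Vanhaelewyn [V] recently proved the analogous theorem for branching interlacements, again by capacity growth and diagram reduction.

### What is new

The theorem is not new. The contribution is a simpler argument for each half.

* **Upper bound.** We count copies of one explicit tree in the intersection graph of the trajectories, requiring different edges to be realised in well-separated time windows. The Markov property then bounds the second moment edge by edge, as for an Erdős–Rényi graph. This treats all $k$ and $d$ at once, including $k=2$. It needs no capacity estimates for random sets and no multiscale construction.
* **Lower bound.** We pass to a minimal subtree with too few edges. Minimality is what makes the exponents in Hölder's and Young's inequalities admissible, so no tree reduction is needed. We also recover the quantitative estimate [LT, Proposition 4.1].

No result of [LT], [RS] or [PT] is used, but several ideas are borrowed. Splitting $\omega$ into independent parts appears in [RS, PT]. Tree diagrams, the role of their subtrees, and the last step of Section 4 come from [LT]. The second-moment scheme is the usual one for extensions of rooted graphs [Sp]. Lemma 4 is an inequality of Hölder–Brascamp–Lieb type [BCCT], which we prove directly.

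## 2. Standard facts

Write $|\cdot|$ for the $\ell^1$ norm, $B_R=[-R,R]^d\cap\mathbb Z^d$, and $g(z)=(1+|z|)^{2-d}$. A *walk* is a simple random walk, and $P_x$ is its law when started at $x$. Constants $c,C\in(0,\infty)$ depend only on $d,k,u$, and in Section 4 also on $\varepsilon$.

We use one property of $\nu$, which is part of its definition [Sz, Theorem 1.1].

**(P)** For finite nonempty $K\subset\mathbb Z^d$, the trajectories that visit $K$ have $\nu$-measure $\operatorname{cap}(K)<\infty$. Under the normalised restriction of $\nu$ to them, the part of the trajectory from its first visit to $K$ onwards is a walk with a random starting point in $K$.

We also use the following textbook estimates [L, Theorems 1.2.1 and 1.5.4, and (2.16)]:
$$P_x(X(t)=y)\le C(1+t)^{-d/2},\qquad P_x(X\text{ visits }y)\le Cg(x-y),\qquad \operatorname{cap}(B_R)\ge cR^{d-2}.\tag{1}$$
For fixed $A$ and all large $R$, the local central limit theorem also gives
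$$P_x(X(t)=y)\ge c_AR^{-d}\quad\text{if }x,y\in B_R,\quad R^2\le t\le AR^2,\quad t\equiv|x-y|\pmod 2.\tag{2}$$

By (P) and (1), $\nu$ is infinite and has no atoms, so we regard $\omega$ as an infinite set of trajectories.

Finally, we use the Mecke formula [LP, Chapter 4]. For a Poisson process $\eta$ with $\sigma$-finite intensity $\lambda$ and measurable $f\ge0$,
$$\mathbb E\sum_{\substack{w_1,\dots,w_j\in\eta\\ \text{distinct}}}f\big(w_1,\dots,w_j;\,\eta\setminus\{w_1,\dots,w_j\}\big)=\int\mathbb E f(w_1,\dots,w_j;\eta)\,d\lambda^{\otimes j}.\tag{3}$$

## 3. The upper bound

Put $\beta=(d-4)/2$ and $m=\lceil(k-1)\beta\rceil$, so that $n(k,d)=k+m$. Call a finite family of paths *linked* if the graph joining two paths whenever they share a vertex is connected.

**Proposition 2.** *There is $c_0=c_0(d,k,u)>0$ with the following property. Let $K\subset\mathbb Z^d$ be finite. Let $Y_1,\dots,Y_k$ be walks with arbitrary fixed starting points, independent of each other and of $\omega$. With probability at least $c_0$, there are $m$ trajectories of $\omega$ that avoid $K$ and form a linked family together with $Y_1,\dots,Y_k$.*

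**Proof of Theorem 1(i) from Proposition 2.** Let $\mathcal A$ be the event that some $m$ trajectories of $\omega$ form a linked family with $Y_1,\dots,Y_k$. Let $\mathcal F_r$ be generated by the first $r$ steps of the $Y_i$ and by the trajectories of $\omega$ that visit $B_r$.

The later steps of the $Y_i$ and the trajectories avoiding $B_r$ are independent of $\mathcal F_r$. Proposition 2, applied to $K=B_r$ and the walks $Y_i(r+\cdot)$, therefore gives $\mathbb P(\mathcal A\mid\mathcal F_r)\ge c_0$. By Lévy's zero–one law, the left side tends almost surely to $\mathbf 1_{\mathcal A}$. Hence $\mathbb P(\mathcal A)=1$.

Call $k$ distinct trajectories of $\omega$ *bad* if no $m$ others form a linked family with them. Fix $z_1,\dots,z_k\in\mathbb Z^d$ and start $Y_i$ at $z_i$. By (3) and (P), the expected number of bad tuples whose $i$th member visits $z_i$ for every $i$ is at most
$$\big(u\operatorname{cap}(\{0\})\big)^k\,\mathbb P(\mathcal A^c)=0.$$
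There are countably many choices of $(z_i)$, so almost surely no tuple is bad. Any $k$ points of $\mathcal I^u$ are covered by $k$ distinct trajectories (add arbitrary ones if fewer suffice). They are therefore connected by $k+m$ trajectories. ∎

It remains to prove Proposition 2.

### The tree

Let $H$ consist of a path on the vertices $1,\dots,m$, called the *spine*, and $k$ extra leaves. The $i$th leaf is attached to the spine vertex $j_i=\max\{1,\lceil(i-1)\beta\rceil\}$. Note that
$$(i-1)\beta\le j_i\le(i-1)\beta+1.$$
The tree $H$ has $M=m+k-1$ edges. For a subset $U$ of the spine, let $M(U)$ be the number of edges with both ends in $U\cup\{\text{leaves}\}$. We claim that
$$(d-4)M(U)\le(d-2)|U|.\tag{4}$$

Both sides are additive over the maximal intervals of $U$, so let $U$ be a nonempty interval, carrying $q$ leaves. Then $M(U)=|U|-1+q$, and (4) says that $(q-1)\beta\le|U|$. This is trivial if $q=0$. Otherwise, let $i\le i'$ be the first and last of these leaves. Then
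$$|U|\ge j_{i'}-j_i+1\ge(i'-i)\beta\ge(q-1)\beta .$$

### One time window for each edge

Let $R$ be a large even integer, and put
$$T=R^2,\qquad p=T^{2-d/2}=R^{4-d}.$$
Number the edges of $H$ as $e=1,\dots,M$, and give edge $e$ the time window $I_e=[2eT,(2e+1)T)\cap\mathbb Z$. Thus each window is preceded by at least $T$ unused steps. For paths indexed by $\{0,1,2,\dots\}$, define
$$J_e(w,w')=\#\{(s,t)\in I_e^2:w(s)=w'(t)\},\qquad F\big((w_v)_{v\in H}\big)=\prod_{e=vv'}J_e(w_v,w_{v'}).$$
If $F>0$, the family $(w_v)$ is linked.

**Lemma 3.** *Let $X=(X_v)_{v\in H}$ be independent walks with possibly random starting points in $B_R$. For a subset $U$ of the spine, obtain $X^U$ from $X$ by independently resampling the walks at the spine vertices outside $U$. Then:*

*(a) $\mathbb E F(X)\ge cp^M$;*

*(b) $\mathbb E[F(X)\mid X_v]\le Cp^M$ for every vertex $v$;*

*(c) $\mathbb E[F(X)F(X^U)]\le Cp^{2M-M(U)}$.*

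**Proof.** For (a), condition on the starting points. For each edge $e=vv'$, choose a point $y_e\in B_R$ and times $s_e,t_e\in I_e$ with the parities of $|y_e-X_v(0)|$ and $|y_e-X_{v'}(0)|$ respectively. There are at least $(R^dT^2/4)^M$ choices.

A choice contributes $1$ to $F(X)$ if $X_v(s_e)=X_{v'}(t_e)=y_e$ for every $e=vv'$. This prescribes $2M$ positions in all. Along each walk, the gaps between successive prescribed times, starting from time $0$, lie in $[T,(2M+1)T]$. By (2) and the Markov property, the event has probability at least $cR^{-2dM}$. Hence $\mathbb EF(X)\ge c(T^2R^{-d})^M=cp^M$.

For (b) and (c), we first consider one window. Let $Y,Y'$ be independent walks, let $w$ be a fixed path, and let $\mathbb E_e$ denote expectation given the walks up to time $(2e-1)T$. Then
$$\mathbb E_e\,J_e(Y,w)\le Cp,\tag{5}$$
$$\mathbb E_e\big[J_e(Y,Y')^2\big]\le Cp.\tag{6}$$
Estimate (5) holds because each of the $T^2$ events $\{Y(s)=w(t)\}$ has conditional probability at most $CT^{-d/2}$, by (1).

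To prove (6), fix $s,t,s',t'\in I_e$ and write the event $\{Y(s)=Y'(t),\ Y(s')=Y'(t')\}$ as
$$\{Y(s')-Y(s)=Y'(t')-Y'(t)\}\cap\{Y(s)=Y'(t)\}.$$
The first event involves only steps taken after time $2eT$. It says that a sum of $|s'-s|+|t'-t|$ independent steps vanishes, so its probability is at most $C(1+|s'-s|+|t'-t|)^{-d/2}$. Now condition on everything except the $T$ steps of $Y$ between times $(2e-1)T$ and $2eT$. The second event prescribes the sum of these steps, so its conditional probability is at most $CT^{-d/2}$. Summing over the four times gives
$$\mathbb E_e\big[J_e(Y,Y')^2\big]\le CT^{2-d/2}\sum_{i,j\in\mathbb Z}(1+|i|+|j|)^{-d/2}\le Cp,$$
because $d\ge5$.

We now take conditional expectations one window at a time, in the order $e=M,M-1,\dots,1$. At step $e$, the factors belonging to earlier windows are determined by the walks up to time $(2e-1)T$.

In (b), hold $X_v$ fixed. Every edge has an end other than $v$. Applying (5) to the walk at that end, given all the other walks, yields a factor $Cp$ for each edge.

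In (c), the factor belonging to $e=vv'$ is $J_e(X_v,X_{v'})\,J_e(X^U_v,X^U_{v'})$. For the $M(U)$ edges with neither end resampled, (6) yields $Cp$. For any other edge, suppose that $v$ is resampled. Then $X^U_v$ is independent of the other walks in this factor. Applying (5) first to $X_v^U$ and then to $X_v$ yields $Cp^2$. ∎

### Proof of Proposition 2

Take $R$ so large that $B_R$ contains $K$ and the starting points of the $Y_i$. Colour the trajectories of $\omega$ independently and uniformly with the colours $1,\dots,m$. Let $\eta_v$ consist of the trajectories of colour $v$ that visit $B_R$, each followed from its first visit onwards. By (P), the $\eta_v$ are independent Poisson processes with intensity $N\mu$, where $\mu$ is the law of a walk with a random starting point in $B_R$, and
$$N=u\operatorname{cap}(B_R)/m\ge cR^{d-2}.$$

Place $Y_i$ at the $i$th leaf of $H$ and set
$$Z=\sum_{w_1\in\eta_1,\dots,w_m\in\eta_m}F(w_1,\dots,w_m,Y_1,\dots,Y_k).$$
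Let $Z_K$ be the part of this sum in which all the $w_v$ avoid $K$. Since $K\subset B_R$, the corresponding full trajectories also avoid $K$. It therefore suffices to bound $\mathbb P(Z_K>0)$ from below.

Apply Lemma 3 with the $Y_i$ at the leaves and walks of law $\mu$ on the spine. A walk of law $\mu$ visits $K$ with probability $\operatorname{cap}(K)/\operatorname{cap}(B_R)$. So (a) and (b) give
$$\mathbb EZ_K\ge N^m\Big(\mathbb EF(X)-\sum_{v=1}^m\mathbb E[F(X);\,X_v\text{ visits }K]\Big)\ge N^mp^M\Big(c-C\frac{\operatorname{cap}(K)}{\operatorname{cap}(B_R)}\Big).$$
For large $R$, this is at least $\frac c2N^mp^M$.

Expand $Z^2$ as a sum over two tuples $(w_v)$ and $(w'_v)$, and group the terms according to the set $U=\{v:w_v=w_v'\}$. Using (3) for each colour, then (c), and then (4), we obtain
$$\begin{aligned}\mathbb EZ^2&=\sum_UN^{2m-|U|}\,\mathbb E[F(X)F(X^U)]\\&\le C(N^mp^M)^2\sum_UR^{(d-4)M(U)-(d-2)|U|}\ \le\ C(N^mp^M)^2.\end{aligned}$$
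By Cauchy–Schwarz, $\mathbb P(Z_K>0)\ge(\mathbb EZ_K)^2/\mathbb EZ^2\ge c_0$. The set $K$ and the starting points affect how large $R$ must be, but not the value of $c_0$. ∎

## 4. The lower bound

Fix $x_1,\dots,x_k\in\mathbb Z^d$. A *marked tree* is a finite tree $\tau$ in which some vertices carry distinct marks from $\{1,\dots,k\}$. A *placement* of $\tau$ assigns a point $y_v\in\mathbb Z^d$ to each vertex $v$, with $y_v=x_i$ if $v$ has mark $i$. Different vertices may receive the same point.

A *subtree* is any nonempty connected subgraph $\sigma$ of $\tau$. We write $|\sigma|$ for its number of edges and $k(\sigma)$ for its number of marks.

### An inequality for trees

For $a\in[0,1]$, write $[f]_a$ for the norm of $f$ in $\ell^{1/a}(\mathbb Z^d)$, where $1/0=\infty$. In this notation, the inequalities of Hölder and Young read
$$[fh]_{a+b}\le[f]_a[h]_b\quad(a+b\le1),\qquad [f*h]_{a-\alpha}\le[f]_{1-\alpha}[h]_a\quad(0\le\alpha\le a\le1).$$

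**Lemma 4.** *Give the edges of a marked tree $\tau$ weights $\alpha_e\ge0$, and let $\alpha(\sigma)$ be the total weight of a subtree $\sigma$. Suppose that*
$$k(\sigma)-\alpha(\sigma)\le1\ \text{ for every subtree }\sigma,\text{ with equality for }\sigma=\tau.\tag{7}$$
*Then every $\alpha_e$ is at most $1$, and for all even functions $f_e:\mathbb Z^d\to[0,\infty)$,*
$$\sum_{\text{placements }y}\ \prod_{e=vv'}f_e(y_v-y_{v'})\le\prod_e[f_e]_{1-\alpha_e}.$$

**Proof.** Root $\tau$ anywhere. Let $\tau_v$ be the subtree formed by $v$ and its descendants, and put $a_v=k(\tau_v)-\alpha(\tau_v)$. Let $h_v(z)$ be the sum in the statement for the tree $\tau_v$, restricted to placements with $y_v=z$. Then
$$h_v=\phi_v\prod_{v'\text{ child of }v}(f_{vv'}*h_{v'}),\qquad a_v=\mathbf 1_{\{v\text{ marked}\}}+\sum_{v'\text{ child of }v}(a_{v'}-\alpha_{vv'}).$$
Here $\phi_v=\mathbf 1_{\{x_i\}}$ if $v$ has mark $i$, in which case $[\phi_v]_1=1$. If $v$ is unmarked, then $\phi_v\equiv1$ and $[\phi_v]_0=1$.

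By (7), $a_v\le1$ for all $v$. If $v'$ is a child of $v$, deleting $\tau_{v'}$ and the edge $vv'$ leaves a subtree $\sigma$ with $k(\sigma)-\alpha(\sigma)=1-(a_{v'}-\alpha_{vv'})$. So (7) also gives $\alpha_{vv'}\le a_{v'}\le 1$.

We may therefore apply Young's inequality to each convolution and Hölder's inequality to the product. Working from the leaves to the root, we get
$$[h_v]_{a_v}\le\prod_{v'\text{ child of }v}[f_{vv'}]_{1-\alpha_{vv'}}[h_{v'}]_{a_{v'}}\le\prod_{e\in\tau_v}[f_e]_{1-\alpha_e}.$$
At the root, $a_v=1$, and $[h_v]_1$ is the sum to be bounded. ∎

### The connection probability

**Proposition 5.** *Let $\varepsilon\in(0,1)$, and suppose that $|x_i-x_j|\ge L\ge1$ for all $i\ne j$. The probability that $x_1,\dots,x_k$ are connected by fewer than $n(k,d)$ trajectories of $\omega$ is at most $CL^{-1+\varepsilon}$.*

**Proof.** *Step 1: diagrams.* Say that a trajectory $w$ *passes* $z_1,\dots,z_l$ if there are times $t_1\le\dots\le t_l$ with $|w(t_i)-z_i|\le1$ for all $i$. Sum over the $(2d+1)^l$ possible values of $(w(t_i))_{i\le l}$. Property (P) at the first of these points, the strong Markov property and (1) give
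$$\nu(w\text{ passes }z_1,\dots,z_l)\le C^l\prod_{i<l}g(z_{i+1}-z_i).$$

A *diagram* is a marked tree whose edges are partitioned into directed paths. It *occurs* if there are a placement and distinct trajectories of $\omega$, one for each path, such that each trajectory passes the points of its path in order. We only need diagrams with fewer than $dk$ edges, and there are finitely many of these up to isomorphism. For each of them, a union bound and (3) give
$$\mathbb P(\tau\text{ occurs})\le C\sum_{\text{placements }y}\ \prod_{e=vv'}g(y_v-y_{v'}).\tag{8}$$
A subtree meets each path in a subpath, if at all. So every subtree of an occurring diagram is itself an occurring diagram.

*Step 2: a minimal diagram occurs.* Suppose that fewer than $n(k,d)$ trajectories connect the $x_i$. Keep only those lying in the component of their union that contains the $x_i$. List them without repetition as $w_1,\dots,w_n$, so that each $w_j$ with $j\ge2$ comes within distance $1$ of a point $z_j$ of an earlier trajectory.

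For each $i$, create a vertex with mark $i$, placed at $x_i$, and assign it to one trajectory through $x_i$. For each $j\ge2$, create an unmarked vertex, placed at $z_j$, and assign it both to $w_j$ and to that earlier trajectory. Join the vertices assigned to $w_j$ into a path, in an order in which $w_j$ passes them.

For $j\ge2$, the $j$th path shares exactly one vertex with the union of the earlier paths. The result is therefore a tree on $k+n-1$ vertices, and it is an occurring diagram. Its number of edges is
$$k+n-2\le\lceil d(k-1)/2\rceil-1<d(k-1)/2.$$

Call a marked tree $\sigma$ *short* if $2|\sigma|<d(k(\sigma)-1)$. The tree just built is short. Passing to a smallest short subtree, we obtain an occurring diagram $\tau$ that is short and has no short proper subtree. It remains to bound the sum in (8) for each such $\tau$.

*Step 3: the sum.* Since $\tau$ is short, it has at least two marks. Hence every placement has an edge $e_*=vv'$ with $|y_v-y_{v'}|\ge\rho:=L/|\tau|$. It suffices to fix $e_*$ and bound the sum in Lemma 4 with
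$$f_{e_*}=g\mathbf 1_{\{|\cdot|\ge\rho\}},\qquad f_e=g\quad(e\ne e_*).$$

Set $\alpha_e=(2+\varepsilon/|\tau|)/d$ for $e\ne e_*$, and define $\alpha_{e_*}$ by $\alpha(\tau)=k(\tau)-1$. Shortness gives $d(k(\tau)-1)\ge2|\tau|+1$, so $d\alpha_{e_*}\ge3-\varepsilon$. In particular, all the weights exceed $2/d$. A proper subtree $\sigma$ is not short, so
$$\alpha(\sigma)\ge2|\sigma|/d\ge k(\sigma)-1.$$
Thus (7) holds.

For $2/d<\alpha\le1$ and $r\ge0$, summing over spheres gives
$$[g\mathbf 1_{\{|\cdot|\ge r\}}]_{1-\alpha}\le C_\alpha(1+r)^{2-d\alpha}.$$
Use this with $r=\rho$ for $e_*$ and with $r=0$ for the other edges. Lemma 4 then bounds the sum by $C(1+\rho)^{2-d\alpha_{e_*}}\le CL^{-1+\varepsilon}$. ∎

**Proof of Theorem 1(ii).** Take $k$ translates of $B_r$ at mutual distances at least $L$. If (ii) fails, then either one of these boxes misses $\mathcal I^u$, or some $k$ points, one from each box, are connected by fewer than $n(k,d)$ trajectories. By (P) and Proposition 5 with $\varepsilon=1/2$,
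$$\mathbb P(\text{(ii) fails})\le k\,e^{-u\operatorname{cap}(B_r)}+C|B_r|^kL^{-1/2}.$$
Let $L\to\infty$ and then $r\to\infty$. ∎

## References

[BCCT] J. Bennett, A. Carbery, M. Christ and T. Tao, Finite bounds for Hölder–Brascamp–Lieb multilinear inequalities, *Math. Res. Lett.* 17 (2010), 647–666.

[L] G. F. Lawler, *Intersections of Random Walks*, Birkhäuser, 1991.

[LP] G. Last and M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2017.

[LT] H. Lacoin and J. Tykesson, On the easiest way to connect $k$ points in the random interlacements process, *ALEA Lat. Am. J. Probab. Math. Stat.* 10 (2013), 505–524. Numbering refers to arXiv:1206.4216.

[PT] E. B. Procaccia and J. Tykesson, Geometry of the random interlacement, *Electron. Commun. Probab.* 16 (2011), 528–544.

[RS] B. Ráth and A. Sapozhnikov, Connectivity properties of random interlacement and intersection of random walks, *ALEA Lat. Am. J. Probab. Math. Stat.* 9 (2012), 67–83.

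[Sp] J. Spencer, Threshold functions for extension statements, *J. Combin. Theory Ser. A* 53 (1990), 286–305.

[Sz] A.-S. Sznitman, Vacant set of random interlacements and percolation, *Ann. of Math. (2)* 171 (2010), 2039–2087.

[V] L. Vanhaelewyn, Multipoint connectivity in the branching interlacement process, arXiv:2605.09459 (2026).
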